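\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\semi}{\mathsf{s}}
\newcommand{\arc}{\mathfrak{a}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dk}{d_{\mathrm{K}}}
\newcommand{\err}{\mathcal{E}}

\begin{document}

\title{Sharp Regularity and Stability of the Free Zero Bias}
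\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The free zero bias $\mu^\circ$ of a centered law $\mu$, introduced by Goldstein and Kemp, is the free counterpart of a basic transform in Stein's method. Their first main theorem shows that the semicircle law is its only fixed point, and bounds the mass that $\mu^\circ$ gives to an interval.

We find the optimal form of this theorem. For every Borel set $B$ we prove that $\mu^\circ(B)^2\le \kappa|B|$, where $\kappa=E|X|/(2E[X^2])$ and $X$ has law $\mu$. We also obtain the best $L^p$ bounds for the density throughout the range $0<p<2$, and the best entropy bound. In each case equality holds only when $\mu^\circ$ is an arcsine law. The support of $\mu^\circ$ is determined exactly, and the transform is extended to laws of infinite variance.

We then show that the fixed point is stable: the distance from $\mu$ to the semicircle law is bounded by a power of the distance from $\mu$ to $\mu^\circ$. The optimal power is $3/4$ in the total variation and Kolmogorov distances and $5/6$ in the Wasserstein distance. Thus the linear bound underlying classical zero bias approximation fails in free probability.
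\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many distributional approximations begin with a transform that fixes the target law. For the normal law one such transform is the {\bf zero bias} of Goldstein and Reinert \cite{GR}. Let $\D$ be the set of centered probability measures on $\R$ with finite, non-zero variance. Throughout, $X$ has law $\mu$ and variance $\sigma^2$. The zero bias $\mu^*$ of $\mu\in\D$ is the law of a variable $X^*$ satisfying $E[Xf(X)]=\sigma^2E[f'(X^*)]$ for smooth $f$.

Two properties make this transform useful. The first is regularity. The law $\mu^*$ has density $\sigma^{-2}E[X\mathbf 1(X>x)]$, whose maximum is
\begin{equation}\label{eq:kappa}
\kappa=\kappa(\mu):=\frac{E|X|}{2\sigma^2}.
\end{equation}
Hence $\mu^*(B)\le\kappa|B|$ for all Borel sets $B$, where $|B|$ is Lebesgue measure. The second is stability of the fixed point. When $\sigma=1$, Goldstein \cite{G07} proved the Wasserstein bound
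\begin{equation}\label{eq:classical}
W_1(\mu,\mathcal N(0,1))\le 2\,W_1(\mu,\mu^*).
\end{equation}

Goldstein and Kemp \cite{GK} carried the construction over to free probability. With $f^{[1]}(x,y)=(f(x)-f(y))/(x-y)$, the {\bf free zero bias} $\mu^\circ$ is the unique law for which
\begin{equation}\label{eq:def}
E[Xf(X)]=\sigma^2E[f^{[1]}(X^\circ,Y^\circ)]\quad\text{for all }f\in C_b^\infty(\R),
\end{equation}
where $X^\circ,Y^\circ$ are independent with law $\mu^\circ$. Besides existence and uniqueness, \cite[Theorem 1.1]{GK} makes four assertions. The centered semicircle laws are the only fixed points. The law $\mu^\circ$ is absolutely continuous, and
\begin{equation}\label{eq:GKbound}
\mu^\circ([a,b])^2\le 2\kappa\,(b-a)\quad\text{for all }a\le b.
\end{equation}
Its support lies in the convex hull of $\supp\mu$. Finally, $\mu_n^\circ\rightharpoonup\mu^\circ$ if $\mu_n\rightharpoonup\mu$ and the variances converge, where $\rightharpoonup$ denotes weak convergence.

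We give a sharp form of each assertion. Call $\mu\in\D$ {\bf dichotomous} if it is carried by $\{-a,0,b\}$ for some $a,b>0$. In that case $\kappa=1/(a+b)$ and $\mu^\circ$ is the arcsine law on $[-a,b]$. Write
\[
\arc(t)=\frac1{\pi\sqrt{t(1-t)}}\quad(0<t<1),\qquad
c_p=\int_0^1\arc(t)^p\,dt=\frac{\Gamma(1-p/2)^2}{\pi^p\,\Gamma(2-p)}\quad(0<p<2),
\]
and let $G_\nu(z)=\int(z-t)^{-1}\nu(dt)$ be the {\bf Cauchy transform} of a measure $\nu$. Our first main theorem concerns regularity.

\begin{theorem}\label{thm:main}
Let $\mu\in\D$, and let $\kappa$ be given by \eqref{eq:kappa}.
\begin{enumerate}[wide=0pt,label=\alph*)]
\item For every Borel set $B\subseteq\R$,
\begin{equation}\label{eq:borel}
\mu^\circ(B)^2\le\kappa\,|B|.
\end{equation}
When $0<|B|<\infty$, equality holds if and only if $\mu$ is dichotomous and $B$ agrees, up to a null set, with the interval between its two non-zero atoms. Moreover, for any prescribed positive values of $\kappa$ and $|B|$, the supremum of $\mu^\circ(B)^2$ is $\min\{1,\kappa|B|\}$.

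\item The density $\varrho$ of $\mu^\circ$ satisfies
\begin{gather*}
\int\varrho^p\,dx\le c_p\kappa^{p-1}\quad(1<p<2),\qquad
\int\varrho^p\,dx\ge c_p\kappa^{p-1}\quad(0<p<1),\\
-\int\varrho\log\varrho\,dx\ge\log\frac{\pi}{4\kappa}.
\end{gather*}
Equality holds in any one of these if and only if $\mu$ is dichotomous.

\item The support of $\mu^\circ$ is
\[
\supp\mu^\circ=\supp\mu\,\cup\,\{x\notin\supp\mu\colon xG_\mu(x)\le1\}.
\]
In particular, the supports of $\mu$ and $\mu^\circ$ have the same convex hull.

\item Suppose that $\mu_n\in\D$ have variances $\sigma_n^2$ and that $\mu_n\rightharpoonup\mu$. The following are equivalent: $\sigma_n\to\sigma$; $\mu_n^\circ\rightharpoonup\mu^\circ$; $\mu_n^\circ(B)\to\mu^\circ(B)$ for every Borel set $B$.
\end{enumerate}
\end{theorem}

Part b) says that, for fixed $\kappa$, the arcsine law minimizes every R\'enyi entropy of order $p\in(0,2)$ among free zero biases. This is the whole range, since $\arc\notin L^p$ for $p\ge2$. Part d) cannot be strengthened to convergence in total variation; see Example \ref{ex:tv}.

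\begin{remark}
For intervals, the factor $2$ in \eqref{eq:GKbound} can be removed by a small change in the argument of \cite{GK}. The substance of \eqref{eq:borel} is that it holds for all Borel sets, however scattered. The distinction matters. In \cite[Theorem 4.1]{GK} absolute continuity is inferred from \eqref{eq:GKbound}, and that step needs a further argument, because the Cantor measure obeys an interval bound of the same form. We do not use that step; \eqref{eq:borel} supplies a proof.
\end{remark}

Let $\semi$ be the semicircle law with mean $0$ and variance $1$. For probability measures $\nu,\nu'$, put $D(t)=(\nu-\nu')((-\infty,t])$ and
\[
\dtv(\nu,\nu')=\sup_B|\nu(B)-\nu'(B)|,\quad \dk(\nu,\nu')=\sup_t|D(t)|,\quad W_1(\nu,\nu')=\int|D(t)|\,dt.
\]
Our second main theorem makes the uniqueness of the fixed point quantitative. Since the transform commutes with dilations, we may take $\sigma=1$.

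\begin{theorem}\label{thm:stab}
There is an absolute constant $C$ such that every $\mu\in\D$ of variance $1$ satisfies
\begin{enumerate}[wide=0pt,label=\alph*)]
\item $\dtv(\mu,\semi)\le C\,\dtv(\mu,\mu^\circ)^{3/4}$,
\item $\dk(\mu,\semi)\le C\,\dk(\mu,\mu^\circ)^{3/4}$,
\item $W_1(\mu,\semi)\le C\,W_1(\mu,\mu^\circ)^{5/6}$.
\end{enumerate}
None of these exponents can be increased, even for laws supported in $[-2,2]$.
\end{theorem}

In particular, the free analog of \eqref{eq:classical} is false, whatever the constant. We have not tried to optimize $C$.

After multiplication by $\sigma^2$, inequality \eqref{eq:borel} no longer involves the variance. This lets us drop the second moment from the existence theorem, at the price of allowing infinite mass. Let $\C_+$ and $\C_-$ be the open upper and lower half-planes.

\begin{corollary}\label{cor:L1}
Let $X$ be integrable, centered and not almost surely zero. There is a unique positive measure $\lambda$ with $\int(1+|x|)^{-1}\lambda(dx)<\infty$ such that
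\[
E[Xf(X)]=\iint f^{[1]}(x,y)\,\lambda(dx)\lambda(dy)\quad\text{for all }f(x)=\frac1{z-x},\ z\in\C_+.
\]
It satisfies $\lambda(\R)^2=E[X^2]\in(0,\infty]$, and $\lambda(B)^2\le\frac12E|X|\,|B|$ for all Borel $B$. When the variance is finite, $\lambda=\sigma\mu^\circ$.
\end{corollary}

The arcsine law also appears in the construction of $\mu^\circ$. By \cite[Lemma 3.2]{GK}, any two probability measures $\alpha,\beta$ have a {\bf geometric mean} $\alpha\flat\beta$, the law with $G_{\alpha\flat\beta}^2=G_\alpha G_\beta$. The free zero bias is obtained by applying the {\bf El Gordo transform} $\nu\mapsto\nu^\flat=\delta_0\flat\nu$ to the square bias of $\mu$. In \cite[Remark 1.5]{GK} it is asked whether this transform can be realized directly on random variables or operators. The following gives such a realization, in a vector state. Put $F_\nu=1/G_\nu$, and let $\gamma_t$ be the law with
\begin{equation}\label{eq:gamma}
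F_{\gamma_t}=(1-t)F_\alpha+tF_\beta,\qquad 0<t<1.
\end{equation}
In the language of Boolean convolution \cite{SW}, $\gamma_t=\alpha^{\uplus(1-t)}\uplus\beta^{\uplus t}$.

\begin{proposition}\label{prop:gordo}
For all probability measures $\alpha,\beta$ we have $\alpha\flat\beta=\int_0^1\gamma_t\,\arc(t)\,dt$. In particular, let $W$ be a selfadjoint operator with law $\nu$ in the state given by a unit vector $\xi$, let $\Pi$ be the projection onto $\xi$, and set $D_t=\sqrt t\,\Pi+(1-\Pi)$. If $T$ is random with density $\arc$, then the averaged law of $D_TWD_T$ in the same state is $\nu^\flat$.
\end{proposition}

The rest of this Introduction places these results among earlier work. Section \ref{sec:primer} collects the analytic tools and proves Proposition \ref{prop:gordo}. Section \ref{sec:reg} proves \eqref{eq:borel} with its cases of equality, parts c) and d) of Theorem \ref{thm:main}, and Corollary \ref{cor:L1}. Section \ref{sec:entropy} proves part b), and Section \ref{sec:stab} proves the inequalities of Theorem \ref{thm:stab}. The examples in Section \ref{sec:examples} establish the remaining optimality claims.

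\subsection{Free Stein's Method and Sharp Inequalities}

The closest earlier result is \cite[Theorem 1.1]{GK}, and we know of no previous sharpening of it. Distances to the semicircle law have been estimated through free Stein kernels \cite{FN,CFM,Ceb} and through the free Ornstein--Uhlenbeck semigroup \cite{DJ}. Those works do not compare $\mu$ with $\mu^\circ$. The operation $\flat$ has since appeared in finite free probability \cite{APV}.

Several of our tools are borrowed. The proof of \eqref{eq:borel} uses a harmonic majorant, in the manner of Davis \cite{Davis} and Burkholder (see \cite{Ban}), together with a form of Boole's identity \cite{Boole,Loomis}. The mixture in Proposition \ref{prop:gordo} comes from the integral formula for the geometric mean that is familiar from the theory of operator means \cite{KA}. The change of variables in Lemma \ref{lem:cond} is an instance of spectral averaging \cite{GM}, and the equality case of Theorem \ref{thm:main} b) uses the classical Khinchin--Ostrowski argument. Lemma \ref{lem:quad} is a version of the stability estimate for the semicircle equation used in random matrix theory \cite{Bai,EY}.

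\section{A Primer on Cauchy Transforms}\label{sec:primer}

\subsection{Boundary Behavior}

Square roots are taken with non-negative real part. For $z\in\C_+$ let $\omega_z(dx)=\pi^{-1}|x-z|^{-2}\im z\,dx$. We use the following standard facts; see \cite{Koosis,Loomis,BV}.

\begin{enumerate}[wide=0pt,label=(P\arabic*)]
\item \emph{Stieltjes inversion.} If $\nu$ is a finite positive measure, then $-\pi^{-1}\im G_\nu(x+iy)\,dx\rightharpoonup\nu$ as $y\downarrow0$. A finite nontangential limit $G_\nu(x)$ exists for almost every real $x$, and $-\pi^{-1}\im G_\nu(x)$ is the density of the absolutely continuous part of $\nu$. An open interval is $\nu$-null exactly when $G_\nu$ continues analytically across it with real values.

\item \emph{Kolmogorov's inequality.} A finite signed measure $\nu$ of total variation $\|\nu\|$ satisfies $|\{x\colon|G_\nu(x)|>r\}|\le C\|\nu\|/r$. Consequently $\int_I|G_\nu(x)|^q\,dx\le C_q|I|^{1-q}\|\nu\|^q$ for Borel sets $I$ and $0<q<1$.

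\item \emph{Luzin--Privalov theorem.} An analytic function on $\C_+$ with nontangential limit $0$ on a set of positive measure vanishes identically.

\item If $H\ge0$ is harmonic on $\C_+$, then $H(z+iy)\ge\int H(x+iy)\,\omega_z(dx)$ for $z\in\C_+$ and $y>0$. By Fatou's lemma the same holds for the boundary values at $y=0$.

\item The functions $F_\nu$, for probability measures $\nu$, are exactly the analytic maps $F\colon\C_+\to\C_+$ with $F(iy)/iy\to1$ as $y\to\infty$. Each has a unique representation $F(z)=z+b+\int\frac{1+tz}{t-z}\,\varsigma(dt)$ with $b\in\R$ and $\varsigma$ a finite positive measure. The measure $\varsigma$ vanishes on any open interval across which $F$ continues analytically with real values.
\end{enumerate}

All of our equality cases reduce to the next lemma.

\begin{lemma}\label{lem:rigid}
Let $\alpha,\beta$ be probability measures carried by $(-\infty,0]$ and $[0,\infty)$ respectively. If $F_\alpha-F_\beta$ is a real constant $L$, then $\alpha$ and $\beta$ are point masses at distance $L$.
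\end{lemma}

\begin{proof}
The functions $F_\alpha$ and $F_\beta$ have the same measure $\varsigma$ in (P5). The first is analytic and positive on $(0,\infty)$, and the second is analytic and negative on $(-\infty,0)$. So $\varsigma$ is carried by $\{0\}$, and $F_\alpha(z)=z+b-d/z$ with $d\ge0$. Positivity on $(0,\infty)$ forces $d=0$. Thus $\alpha=\delta_{-b}$ and $\beta=\delta_{L-b}$.
\end{proof}

\subsection{The Free Zero Bias}

For $\mu\in\D$ let $\mu^\Box(dt)=\sigma^{-2}t^2\mu(dt)$ be the {\bf square bias}. From \cite{GK} we take the existence of the probability measure $\mu^\circ$, together with the formula obtained by putting $f(x)=(z-x)^{-1}$ in \eqref{eq:def}:
\begin{equation}\label{eq:G}
G_{\mu^\circ}(z)^2=\frac1{\sigma^2}E\left[\frac{X}{z-X}\right]=\frac{zG_\mu(z)-1}{\sigma^2}=\frac{G_{\mu^\Box}(z)}{z}.
\end{equation}
Since $X$ is centered, its positive and negative parts both have mean $\kappa\sigma^2$. Hence
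\[
\mu_\pm(dt)=\frac{|t|\,\mathbf 1(\pm t>0)}{\kappa\sigma^2}\,\mu(dt)
\]
are probability measures, and $-G_{\mu^\circ}^2=\kappa(G_{\mu_-}-G_{\mu_+})$. As $iG_{\mu^\circ}$ has positive real part,
\begin{equation}\label{eq:Im}
-\im G_{\mu^\circ}=\re\sqrt{-G_{\mu^\circ}^2}=\sqrt\kappa\,\re\sqrt{G_{\mu_-}-G_{\mu_+}}\quad\text{on }\C_+.
\end{equation}
For dichotomous $\mu$, \eqref{eq:G} gives $G_{\mu^\circ}(z)^2=1/((z+a)(z-b))$, the squared Cauchy transform of the arcsine law on $[-a,b]$.

We will use the {\bf dyadic approximations} $X_n$ of a centered integrable $X$. Here $X_n$ is the conditional expectation of $X$ given the events $\{X\le k2^{-n}\}$, $|k|\le n2^n$. It takes finitely many values and is centered, and $E|X_n|=E|X|$ because $0$ is among the cut points. By martingale convergence $X_n\to X$ in $L^1$, and also in $L^2$ when $X\in L^2$.

\subsection{The Geometric Mean as a Mixture}

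\begin{proof}[Proof of Proposition \ref{prop:gordo}]
The laws $\gamma_t$ exist by (P5). For $u,v>0$, and so by analytic continuation whenever $\re u,\re v>0$,
\[
\int_0^1\frac{\arc(t)\,dt}{(1-t)u+tv}=\frac1{\sqrt u\sqrt v}.
\]
Take $u=-iF_\alpha(z)$ and $v=-iF_\beta(z)$. This shows that the Cauchy transform of the mixture has square $G_\alpha G_\beta$, which is the first claim.

For the second, $z-D_tWD_t=D_t(z-W+c\Pi)D_t$ with $c=z(1/t-1)$. The resolvent identity gives $\langle(z-W+c\Pi)^{-1}\xi,\xi\rangle=1/(F_\nu(z)+c)$. Since $D_t^{-1}\xi=t^{-1/2}\xi$, the law of $D_tWD_t$ has reciprocal Cauchy transform $(1-t)z+tF_\nu(z)$. This law is $\gamma_t$ for the pair $\alpha=\delta_0$, $\beta=\nu$.
\end{proof}

\section{Regularity of the Free Zero Bias}\label{sec:reg}

\subsection{A Harmonic Majorant}

The plan is to bound the right side of \eqref{eq:Im} by a constant plus two harmonic functions, one depending on $\mu_-$ and one on $\mu_+$, whose integrals do not depend on $\mu$. Define
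\[
h(r)=\sqrt{r-1}-\arctan\sqrt{r-1}\quad(r\ge1),\qquad h(r)=0\quad(r\le1).
\]
With $\Theta$ a standard Cauchy variable, set $\hat h(w)=E[h(\re w+|\im w|\Theta)]$ for $w\in\C$. This is the Poisson extension of $h$ to both half-planes. It is non-negative and continuous on $\C$, and harmonic off $\R$.

\begin{lemma}\label{lem:major}
For all $u,v\in\C$,
\begin{equation}\label{eq:major}
\re\sqrt{u+v}\le\frac\pi2+\hat h(u)+\hat h(v).
\end{equation}
Equality holds only if $u,v\in(1,\infty)$ and $1/u+1/v=1$.
\end{lemma}

\begin{proof}
First let $u,v$ be real. The left side is $\sqrt{(u+v)_+}$, which is non-decreasing in each variable, while $h$ vanishes on $(-\infty,1]$. So it suffices to treat $u=1+\xi^2$ and $v=1+\zeta^2$ with $\xi,\zeta\ge0$, and to show that equality forces $\xi\zeta=1$. The right side minus the left is
\[
J(\xi,\zeta)=\frac\pi2+\xi+\zeta-\arctan\xi-\arctan\zeta-\sqrt{2+\xi^2+\zeta^2}.
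\]
For $\xi>0$ the derivative
\[
\partial_\xi J=\frac{\xi^2}{1+\xi^2}-\frac{\xi}{\sqrt{2+\xi^2+\zeta^2}}
\]
has the sign of $\xi^2(2+\xi^2+\zeta^2)-(1+\xi^2)^2=\xi^2\zeta^2-1$. If $\zeta>0$, then $J(\cdot,\zeta)$ has its unique minimum at $\xi=1/\zeta$, where it vanishes. If $\zeta=0$, it decreases strictly to the limit $0$. This proves the real case, since $\xi\zeta=1$ means $1/u+1/v=1$.

For complex arguments, note that $\re\sqrt w=((|w|+\re w)/2)^{1/2}$ increases with $|\im w|$. It is also continuous, harmonic off $\R$, and $O(|w|^{1/2})$, so Poisson's formula gives
\[
\re\sqrt w=E\sqrt{(\re w+|\im w|\Theta)_+}.
\]
Let $U=\re u+|\im u|\Theta$ and $V=\re v+|\im v|\Theta'$, with $\Theta'$ an independent copy of $\Theta$. Then $U+V$ has the law of $\re(u+v)+(|\im u|+|\im v|)\Theta$. Therefore
\[
\re\sqrt{u+v}\le E\sqrt{(U+V)_+}\le\frac\pi2+E[h(U)]+E[h(V)].
\]
Equality requires $U,V>1$ almost surely, which forces $u$ and $v$ to be real.
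\end{proof}

\begin{lemma}\label{lem:boole}
For a probability measure $\nu$, numbers $L,y>0$, and either choice of sign,
\[
\int_\R\hat h(\pm LG_\nu(x+iy))\,dx\le\frac{\pi L}4.
\]
\end{lemma}

\begin{proof}
The function $H=\hat h(\pm LG_\nu)$ is non-negative and harmonic on $\C_+$. As $Y\to\infty$, the point $w=\pm LG_\nu(iY)$ tends to $0$, and $Y|\im w|\to L$. By dominated convergence and integration by parts,
\[
YH(iY)=\frac1\pi\int_1^\infty\frac{Y|\im w|}{|r-w|^2}\,h(r)\,dr\longrightarrow\frac L\pi\int_1^\infty\frac{h(r)}{r^2}\,dr=\frac L\pi\int_1^\infty\frac{\sqrt{r-1}}{2r^2}\,dr=\frac L4.
\]
By (P4), $YH(iY+iy)\ge\frac1\pi\int\frac{Y^2}{x^2+Y^2}H(x+iy)\,dx$. Now let $Y\to\infty$.
\end{proof}

\subsection{The Mass of a Borel Set}

\begin{proof}[Proof of Theorem \ref{thm:main} a)]
Let $O$ be open with $|O|=L\in(0,\infty)$, and put $u=LG_{\mu_-}$ and $v=-LG_{\mu_+}$. By \eqref{eq:Im} and Lemma \ref{lem:major},
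\begin{equation}\label{eq:pointwise}
-\im G_{\mu^\circ}=\sqrt{\frac\kappa L}\,\re\sqrt{u+v}\le\sqrt{\frac\kappa L}\left(\frac\pi2+\hat h(u)+\hat h(v)\right).
\end{equation}
Integrating over $O+iy$ and using Lemma \ref{lem:boole}, we get
\[
-\frac1\pi\int_O\im G_{\mu^\circ}(x+iy)\,dx\le\frac1\pi\sqrt{\frac\kappa L}\left(\frac{\pi L}2+\frac{\pi L}4+\frac{\pi L}4\right)=\sqrt{\kappa L}.
\]
Letting $y\downarrow0$ gives $\mu^\circ(O)\le\sqrt{\kappa|O|}$, by (P1) and the portmanteau theorem. Outer regularity of Lebesgue measure now yields \eqref{eq:borel}. In particular $\mu^\circ$ has a density $\varrho$.

Suppose that equality holds for a set $B$ with $|B|=L\in(0,\infty)$, and define $u,v$ using this $L$. Relation \eqref{eq:pointwise} holds almost everywhere on $\R$, with left side $\pi\varrho$. By Fatou's lemma, Lemma \ref{lem:boole} also holds for the boundary values. Integrating over $B$, we see that \eqref{eq:major} must be an equality almost everywhere on $B$. Thus $1/u+1/v=1$, that is $F_{\mu_-}-F_{\mu_+}=L$, almost everywhere on $B$. By (P3) this identity holds on all of $\C_+$.

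Lemma \ref{lem:rigid} shows that $\mu$ is dichotomous, with non-zero atoms at distance $L$. Then $\kappa L=1$, so $\mu^\circ(B)=1$, and $B$ is the interval between the atoms up to a null set. The converse is immediate. The claim about the supremum is proved in Example \ref{ex:length}.
\end{proof}

Taking $B=\{\varrho>r\}$ in \eqref{eq:borel} gives
\begin{equation}\label{eq:weak}
|\{\varrho>r\}|\le\kappa/r^2,\qquad r>0.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:L1}]
The required identity reads $G_\lambda(z)^2=E[X/(z-X)]$. For $\lambda\ne0$ the function $G_\lambda$ maps $\C_+$ into $\C_-$, so it is determined by its square, and Stieltjes inversion gives uniqueness. By \eqref{eq:G}, $\lambda=\sigma\mu^\circ$ is a solution when the variance is finite.

In general, let $\mu_n$ be the law of the dyadic approximation $X_n$, let $\sigma_n^2$ be its variance, and put $\lambda_n=\sigma_n\mu_n^\circ$. By \eqref{eq:borel}, $\lambda_n(B)^2\le\frac12E|X|\,|B|$. Summing over dyadic shells shows that $\int_{|x|>M}|x|^{-1}\lambda_n(dx)=O(M^{-1/2})$, uniformly in $n$. So a subsequence converges vaguely to a measure $\lambda$ with the stated integrability, and along it $G_{\lambda_n}\to G_\lambda$. Hence $G_\lambda^2=\lim(zG_{\mu_n}-1)=zG_\mu-1$. The bound passes to the limit for open sets, and then extends to Borel sets.

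Finally, if $\lambda$ is finite, then
\[
E\left[\frac{y^2X^2}{y^2+X^2}\right]=\re\left[(iy\,G_\lambda(iy))^2\right]\le\lambda(\R)^2\quad\text{for all }y>0,
\]
and so $E[X^2]<\infty$. Thus $\lambda(\R)^2=E[X^2]$ in every case.
\end{proof}

\subsection{Support and Continuity}

\begin{proof}[Proof of Theorem \ref{thm:main} c)]
Put $H=G_{\mu^\circ}^2$, and let $I$ be an open interval disjoint from $\supp\mu^\circ$. Then $H$ is analytic and non-negative on $I$. By \eqref{eq:G}, $G_{\mu^\Box}=zH$ continues across $I$ with real values. So $\mu^\Box(I)=0$, and
\[
H(x)+xH'(x)=G_{\mu^\Box}'(x)<0\quad\text{for }x\in I.
\]
This inequality would fail at $x=0$, since $H\ge0$. It would also fail at a zero of $H$, where necessarily $H'=0$. Therefore $0\notin I$, which gives $\mu(I)=0$, and $xG_\mu(x)=1+\sigma^2H(x)>1$ on $I$.

Conversely, suppose that $x\notin\supp\mu$ and $xG_\mu(x)>1$. Then $H$ is analytic near $x$ and positive on a real neighborhood of $x$. By \eqref{eq:Im} the density $\varrho$ vanishes on that neighborhood. This proves the formula.

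If $x$ lies outside the convex hull of $\supp\mu$, then $1-X/x>0$, and Jensen's inequality gives $xG_\mu(x)=E[(1-X/x)^{-1}]>1$. The last claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} d)]
By \eqref{eq:G}, $\sigma_n^2G_{\mu_n^\circ}^2\to\sigma^2G_{\mu^\circ}^2$ on $\C_+$, and the limit has no zeros. All these Cauchy transforms take values in $\C_-$. So $\sigma_n\to\sigma$ if and only if $G_{\mu_n^\circ}\to G_{\mu^\circ}$, that is, if and only if $\mu_n^\circ\rightharpoonup\mu^\circ$.

Suppose that these conditions hold. Then $\mu_n^\circ(I)\to\mu^\circ(I)$ for every finite union $I$ of intervals, and $\kappa(\mu_n)\le1/(2\sigma_n)$ is bounded. A bounded Borel set differs from some such $I$ by a set of arbitrarily small Lebesgue measure. By \eqref{eq:borel}, that set has uniformly small mass under all the $\mu_n^\circ$ and $\mu^\circ$. This gives convergence on bounded Borel sets, and tightness extends it to all Borel sets. Conversely, convergence on Borel sets implies weak convergence.
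\end{proof}

\section{Extremality of the Arcsine Law}\label{sec:entropy}

In this section we prove Theorem \ref{thm:main} b). For finitely supported $\mu$, we show that $\varrho(X^\circ)$ is an arcsine density, evaluated at an arcsine variable, times a factor of conditional mean one. The inequalities then follow from concavity, and pass to general $\mu$ by approximation.

\subsection{Finitely Supported Laws}

Let $\mu\in\D$ have finite support. The rational function $G_{\mu^\Box}$ has one simple zero between each two consecutive atoms of $\mu^\Box$, and no other zeros; compare \cite[Lemma 4.4]{GK}. Since $G_{\mu^\Box}(0)=-E[X]/\sigma^2=0$, the zero between the negative and the positive atoms is the origin.

In $G_{\mu^\Box}(z)/z$, group the negative zeros and poles into one factor and the positive ones into another, each asymptotic to $1/z$. By interlacing, both factors have positive residues. Hence
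\begin{equation}\label{eq:factor}
G_{\mu^\circ}^2=G_\alpha G_\beta,
\end{equation}
where $\alpha$ and $\beta$ are finitely supported probability measures on $(-\infty,0)$ and $(0,\infty)$ respectively. Comparing residues in \eqref{eq:G} and \eqref{eq:factor} at a positive atom $x$ gives $G_\alpha(x)\beta(\{x\})=x\mu(\{x\})/\sigma^2$. Summing over $x$,
\begin{equation}\label{eq:kappa2}
\kappa=\int G_\alpha\,d\beta=-\int G_\beta\,d\alpha.
\end{equation}
Define the rational functions
\[
P=F_\alpha,\qquad Q=-F_\beta,\qquad R=P+Q,\qquad\tau=P/R.
\]

\begin{lemma}\label{lem:cond}
Let $T=\tau(X^\circ)$ and $Z=1/(\kappa R(X^\circ))$. Then $T$ has density $\arc$, $Z>0$ almost surely, and
\[
\varrho(X^\circ)=\kappa\,\arc(T)\,Z,\qquad E[Z\mid T]=1.
\]
\end{lemma}

\begin{proof}
The function $P$ is finite and positive on $[0,\infty)$, and $Q$ is finite and positive on $(-\infty,0]$. So at every real point at least one of them is finite and positive. Let $\Omega\subset\R$ be the open set where both are. By \eqref{eq:Im} and \eqref{eq:factor}, $\pi\varrho=\sqrt{(1/PQ)_+}$ almost everywhere. Thus $\varrho$ vanishes off $\Omega$. On $\Omega$ we have $0<\tau<1$ and
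\begin{equation}\label{eq:rho}
\varrho=\arc(\tau)/R.
\end{equation}

Fix $t\in(0,1)$. The law $\gamma_t$ of \eqref{eq:gamma} has $F_{\gamma_t}=(1-t)P-tQ=R\,(\tau-t)$. It is finitely supported, and its atoms are the zeros of this function. At such a zero, $P$ and $Q$ are both finite and positive. So the atoms are exactly the points $x\in\Omega$ with $\tau(x)=t$, and
\[
\gamma_t(\{x\})=\frac1{F_{\gamma_t}'(x)}=\frac1{R(x)\tau'(x)}.
\]
In particular $\tau'>0$ on $\Omega$. Substituting $t=\tau(x)$ on each component of $\Omega$, we obtain for any Borel function $f\ge0$
\[
E[f(T,X^\circ)]=\int_\Omega f(\tau(x),x)\,\frac{\arc(\tau(x))}{R(x)}\,dx=\int_0^1\arc(t)\int f(t,x)\,\gamma_t(dx)\,dt.
\]
So $T$ has density $\arc$, and $\gamma_t$ is the conditional law of $X^\circ$ given $T=t$.

It remains to compute $\int R^{-1}d\gamma_t$. At an atom of $\gamma_t$ we have $1/R=t/P=tG_\alpha$. At an atom of $\alpha$ we have $F_\alpha=0$, so there $tG_{\gamma_t}=G_\beta$. The two sets of atoms are disjoint, and the kernel $1/(x-y)$ is antisymmetric. With \eqref{eq:kappa2} this gives
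\[
\int\frac{d\gamma_t}R=t\int G_\alpha\,d\gamma_t=-t\int G_{\gamma_t}\,d\alpha=-\int G_\beta\,d\alpha=\kappa.\qedhere
\]
\end{proof}

\subsection{The General Case}

\begin{proof}[Proof of Theorem \ref{thm:main} b)]
Fix $p\in(0,2)$. Let $\phi(r)=(r^{p-1}-1)/(p-1)$, with $\phi=\log$ when $p=1$. Then $\phi$ is strictly concave. The function $\Phi(r)=r\phi(r)$, with $\Phi(0)=0$, is convex, continuous and bounded below on $[0,\infty)$. All three inequalities take the form
\begin{equation}\label{eq:goal}
\int\Phi(\varrho)\,dx\le m(\kappa):=\int_0^1\phi(\kappa\,\arc(t))\,\arc(t)\,dt,
\end{equation}
because $m(\kappa)=(c_p\kappa^{p-1}-1)/(p-1)$ for $p\ne1$ and $m(\kappa)=\log(4\kappa/\pi)$ for $p=1$. By \eqref{eq:weak}, the left side is well defined in $[-\infty,\infty)$. Equality holds for dichotomous $\mu$, since $\varrho$ is then a translate of $\kappa\,\arc(\kappa x)$.

\smallskip
\emph{The inequality.} Let $\mu_n$ be the laws of the dyadic approximations of $X$, and use the subscript $n$ for the objects attached to $\mu_n$ above. Then $\kappa_n\to\kappa$. By part d), $\varrho_n\to\varrho$ weakly in $L^1$. Set $A_n=\kappa_n\arc(T_n)$ and
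\[
\ell_n=\phi(A_n)+A_n^{p-1}(Z_n-1),\qquad d_n=A_n^{p-1}\bigl(Z_n-1-\phi(Z_n)\bigr)\ge0.
\]
Since $\phi(rs)=\phi(r)+r^{p-1}\phi(s)$, Lemma \ref{lem:cond} gives
\[
\phi(\varrho_n(X_n^\circ))+d_n=\ell_n,\qquad E[\ell_n]=m(\kappa_n).
\]
The function $r\mapsto\phi(r)-r^{p-1}$ is increasing, and $A_n\ge2\kappa_n/\pi$. So $\ell_n\ge-K$ for a constant $K>0$ independent of $n$. Restricting the expectation to the event $|X_n^\circ|\le M$ therefore gives
\[
\int_{-M}^M\Phi(\varrho_n)\,dx+E\bigl[d_n\mathbf 1(|X_n^\circ|\le M)\bigr]\le m(\kappa_n)+K\mu_n^\circ(\{|x|>M\}).
\]
The functional $f\mapsto\int_{-M}^M\Phi(f)\,dx$ on non-negative $f\in L^1$ is convex, and lower semicontinuous by Fatou's lemma. It is thus weakly lower semicontinuous, and
\begin{equation}\label{eq:deficit}
\int_{-M}^M\Phi(\varrho)\,dx+\limsup_{n\to\infty}E\bigl[d_n\mathbf 1(|X_n^\circ|\le M)\bigr]\le m(\kappa)+K\mu^\circ(\{|x|>M\}).
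\end{equation}
Letting $M\to\infty$ proves \eqref{eq:goal}.

\smallskip
\emph{The case of equality.} Suppose that \eqref{eq:goal} is an equality. The second term of \eqref{eq:deficit} is then non-negative, non-decreasing in $M$, and tends to $0$ as $M\to\infty$. So it vanishes for every $M$, and by tightness $d_n\to0$ in probability. The law of $T_n$ is fixed, and $r-1-\phi(r)$ is strictly convex with minimum value $0$ at $r=1$. Hence $Z_n\to1$ in probability.

Put $f_n=R_n-1/\kappa$, and fix $M$ with $\mu^\circ([-M,M])>1/2$. For $\varepsilon\in(0,1)$ let $B_n=\{x\in[-M,M]\colon|f_n(x)|<\varepsilon\}$. For all large $n$ we have $\mu_n^\circ(B_n)\ge1/2$, and so \eqref{eq:borel} gives
\begin{equation}\label{eq:Bn}
|B_n|\ge\frac1{4\kappa_n}.
\end{equation}

Pass to a subsequence along which $\alpha_n$ and $\beta_n$ converge vaguely, to measures $\alpha$ on $(-\infty,0]$ and $\beta$ on $[0,\infty)$ of mass at most $1$. Then $G_\alpha G_\beta=G_{\mu^\circ}^2$. The behavior at $i\infty$ shows that both masses equal $1$. Thus $f_n\to f:=F_\alpha-F_\beta-1/\kappa$ on $\C_+$.

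Fix $z\in\C_+$. If $F$ is $F_{\alpha_n}$ or $F_{\beta_n}$, then $\re\sqrt{-iF}$ is harmonic on $\C_+$ and at least $|F|^{1/2}/\sqrt2$. So (P4) gives $\int|F|^{1/2}d\omega_z\le\sqrt2\,|F(z)|^{1/2}$. It follows that $\int\log_+|f_n|\,d\omega_z\le K_z$, with $K_z$ independent of $n$. Since $f_n$ is rational and has no poles in $\C_+$,
\[
\log|f_n(z)|\le\int\log|f_n|\,d\omega_z\le K_z+\omega_z(B_n)\log\varepsilon.
\]
By \eqref{eq:Bn}, for large $n$ the number $\omega_z(B_n)$ exceeds a positive constant that does not depend on $n$ or $\varepsilon$. Letting $n\to\infty$ and then $\varepsilon\to0$, we find $f(z)=0$.

By Lemma \ref{lem:rigid}, $\alpha$ and $\beta$ are point masses. So $G_{\mu^\Box}=zG_\alpha G_\beta$ is rational with at most two poles, and $\mu$ is dichotomous.
\end{proof}

\section{Stability of the Fixed Point}\label{sec:stab}

Throughout this section $\mu\in\D$ has variance $1$. The letter $C$ denotes absolute constants, and $C_q$ denotes constants depending only on $q$. We write
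\[
g=G_\semi,\qquad\Delta=G_\mu-G_{\mu^\circ},\qquad\err=G_{\mu^\circ}-g,
\]
and recall that $g+1/g=z$.

\subsection{The Quadratic Equation}

\begin{lemma}\label{lem:quad}
If $z=x+iy$ with $|x|\le2$ and $y>0$, and if $\frac12\le q\le1$, then
\begin{equation}\label{eq:quad}
|\err(z)|\le3\,|z\Delta(z)|^q\,|z^2-4|^{1/2-q}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:G}, $G_{\mu^\circ}^2-zG_{\mu^\circ}+1=z\Delta$. Let $S=1/g-g$, so that $S^2=z^2-4$ and $\im S>0$. Factoring the quadratic gives
\[
\err\cdot(\err-S)=z\Delta.
\]
Now $\re S^2\le0$ because $|x|\le2$, and so $\im S\ge|S|/\sqrt2$. Also $\err-S=G_{\mu^\circ}-1/g$, with $\im G_{\mu^\circ}<0$ and $1/g=(z+S)/2$. Hence
\[
|\err-S|\ge\im(1/g)\ge\tfrac12\im S\ge|S|/3,\qquad|\err|\le|\err-S|+|S|\le4|\err-S|.
\]
These give $|\err|\le3|z\Delta|/|S|$ and $|\err|\le2|z\Delta|^{1/2}$. A weighted geometric mean of the two bounds is \eqref{eq:quad}.
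\end{proof}

\subsection{The Three Distances}

In each proof below, $\delta$ is the relevant distance between $\mu$ and $\mu^\circ$. All three distances from $\mu$ to $\semi$ are at most $2$, so we may assume $\delta\le1$. We may also assume $\delta>0$, since otherwise $\Delta=0$ and \eqref{eq:quad} gives $\mu=\mu^\circ=\semi$.

\begin{proof}[Proof of Theorem \ref{thm:stab} a)]
The distance $\dtv(\mu^\circ,\semi)$ is the integral of the positive part of the density of $\semi-\mu^\circ$, and this positive part vanishes off $[-2,2]$. By (P1),
\[
\dtv(\mu,\semi)\le\delta+\frac1\pi\int_{-2}^2|\err(x)|\,dx.
\]
For $r=2,1,\frac12,\dots$ let $I_r=\{x\colon r/2<2-|x|\le r\}$. Then $|I_r|=r$, and $|x^2-4|\ge r$ on $I_r$. Apply \eqref{eq:quad} to the boundary values and use (P2). For $\frac12\le q<1$ this gives
\[
\int_{I_r}|\err|\,dx\le C_q\,r^{1/2-q}\,r^{1-q}\delta^q=C_q\,\delta^{3/4}\left(\frac r{\delta^{1/2}}\right)^{3/2-2q}.
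\]
Take $q=1/2$ when $r\le\delta^{1/2}$ and $q=7/8$ otherwise. The last exponent is then $1/2$ or $-1/4$ respectively, so the sum over $r$ is at most $C\delta^{3/4}$.
\end{proof}

For the other two distances, put $D(t)=(\mu-\mu^\circ)((-\infty,t])$. Integration by parts gives
\begin{equation}\label{eq:parts}
\Delta(z)=-\int\frac{D(t)}{(z-t)^2}\,dt.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:stab} b)]
By \eqref{eq:parts}, $|\Delta(x+iy)|\le\pi\delta/y$. If a probability measure $\nu$ has no atom at $x$, then as $Y\to\infty$,
\[
\int_0^Y\re G_\nu(x+iy)\,dy=\int\arctan\frac Y{x-t}\,\nu(dt)\longrightarrow\pi\nu((-\infty,x])-\frac\pi2.
\]
Let $x\in(-2,2)$ not be an atom of $\mu$. Evaluating all functions at $z=x+iy$, we obtain
\[
\pi(\mu-\semi)((-\infty,x])=\int_0^1\re\Delta\,dy+\int_0^1\re\err\,dy+\int_1^\infty\re(G_\mu-g)\,dy.
\]

The first term is the integral against $\mu-\mu^\circ$ of the function $t\mapsto\arctan\frac1{x-t}$, which has total variation $2\pi$. So its modulus is at most $2\pi\delta$.

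For the second term we have $|z|\le3$ and $|z^2-4|\ge2y$. Lemma \ref{lem:quad} with $q=1/2$ and $q=1$ bounds it by
\[
C\int_0^{\sqrt\delta}\delta^{1/2}y^{-1/2}\,dy+C\int_{\sqrt\delta}^1\delta y^{-3/2}\,dy\le C\delta^{3/4}.
\]

For the third term we have $|z|\le3y$ and $|z^2-4|\ge y^2$, so Lemma \ref{lem:quad} with $q=1$ gives $|\err|\le C\delta/y$. By \eqref{eq:G}, $G_\mu-g=\err\cdot(G_{\mu^\circ}+g)/z$, and hence $|G_\mu-g|\le C\delta/y^3$. This term is at most $C\delta$.

The distribution functions of $\mu$ and $\semi$ therefore differ by at most $C\delta^{3/4}$ on a dense subset of $(-2,2)$. The bound extends to $\R$ by monotonicity, since $\semi$ has no atoms and is carried by $[-2,2]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab} c)]
By \eqref{eq:parts}, $\int|\Delta(x+iy)|\,dx\le\pi\delta/y$. Let $\Sigma=\{x+iy\colon|x|\le2,\ 0<y<1\}$. For $r=16,8,4,\dots$ let $\Sigma_r$ be the part of $\Sigma$ where $r/2<|z^2-4|\le r$. On $\Sigma_r$ we have $y\le r$ and $2-|x|\le r$. For $\frac12\le q<1$, apply \eqref{eq:quad} and then H\"older's inequality on each horizontal line:
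\[
\iint_{\Sigma_r}|\err|\,dx\,dy\le C\,r^{1/2-q}\int_0^r(2r)^{1-q}\left(\frac{\pi\delta}y\right)^qdy=C_q\,\delta^{5/6}\left(\frac r{\delta^{1/3}}\right)^{5/2-3q}.
\]
Take $q=1/2$ when $r\le\delta^{1/3}$ and $q=7/8$ otherwise. The last exponent is then $1$ or $-1/8$, and summing over $r$ gives
\begin{equation}\label{eq:area}
\iint_\Sigma|\err|\,dx\,dy\le C\delta^{5/6}.
\end{equation}

Next, let $f$ be $4$-Lipschitz and supported in $[-2,2]$. The extension $\tilde f(x+iy)=f(x)(1-|y|)_+$ is Lipschitz and compactly supported, with $|\bar\partial\tilde f|\le C$. The Cauchy--Pompeiu formula gives
\[
f(t)=-\frac1\pi\iint\frac{\bar\partial\tilde f(z)}{z-t}\,dx\,dy,\qquad t\in\R.
\]
Integrate this against $\mu^\circ-\semi$, using Fubini's theorem and the symmetry $\err(\bar z)=\overline{\err(z)}$. By \eqref{eq:area},
\begin{equation}\label{eq:inside}
\left|\int f\,d(\mu-\semi)\right|\le4\delta+C\iint_\Sigma|\err|\,dx\,dy\le C\delta^{5/6}.
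\end{equation}

It remains to handle the tails. Since $\mu$ and $\semi$ have the same second moment, \eqref{eq:inside} yields
\begin{equation}\label{eq:tail}
\int(x^2-4)_+\,d\mu=\int(4-x^2)_+\,d(\mu-\semi)\le C\delta^{5/6}.
\end{equation}
Now let $f$ be any $1$-Lipschitz function. Both laws are centered, so subtracting an affine function from $f$ does not change $\int f\,d(\mu-\semi)$. We may thus assume that $f$ is $2$-Lipschitz and $f(\pm2)=0$. Then \eqref{eq:inside} applies to $f\mathbf 1_{[-2,2]}$. The remainder is bounded in modulus by $2(|x|-2)_+\le(x^2-4)_+$, and is controlled by \eqref{eq:tail}. Kantorovich--Rubinstein duality completes the proof.
\end{proof}

\section{Extremal Examples}\label{sec:examples}

\subsection{Optimality of the Regularity Theorem}

\begin{example}\label{ex:length}
We finish the proof of Theorem \ref{thm:main} a). Fix $\kappa,L>0$. If $\kappa L\ge1$, a dichotomous law with $a+b=1/\kappa$ gives mass $1$ to an interval of length $L$.

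Suppose that $\kappa L<1$. For large $n$, define $q_n\in(0,1)$ by $q_n/L+(1-q_n)/(2n)=\kappa$, so that $q_n\to\kappa L$. Let $\mu_n$ be a symmetric law whose square bias has total mass $q_n$ on $\pm L/2$ and $1-q_n$ on $\pm n$. Then $\kappa(\mu_n)=\frac12\int|t|^{-1}\mu_n^\Box(dt)=\kappa$. By \eqref{eq:G},
\[
-G_{\mu_n^\circ}(x)^2=\frac{q_n}{L^2/4-x^2}+\frac{1-q_n}{n^2-x^2}\ge\frac{q_n}{L^2/4-x^2}\quad\text{for }|x|<L/2.
\]
So \eqref{eq:Im} gives $\mu_n^\circ([-L/2,L/2])^2\ge q_n$, and the bound $\kappa L$ is attained in the limit.
\end{example}

\begin{example}\label{ex:tv}
Let $\mu_n$ be the dyadic approximations of $\semi$. By Theorem \ref{thm:main} d), $\mu_n^\circ(B)\to\semi(B)$ for every Borel set $B$. If the convergence held in total variation, then (P2) would give $G_{\mu_n^\circ}\to G_\semi$ in measure on $\R$. This is impossible: $G_{\mu_n^\circ}(x)^2$ is real almost everywhere, whereas $G_\semi(x)^2=xG_\semi(x)-1$ is non-real for $0<|x|<2$.
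\end{example}

\subsection{Optimality of the Stability Exponents}

\begin{example}\label{ex:edge}
We finish the proof of Theorem \ref{thm:stab} by perturbing the semicircle law near its edge. Fix a non-zero real $\psi\in C_c^\infty((-2,-1))$ with $|\psi|\le1/5$ and $\int t^k\psi(t)\,dt=0$ for $k=0,1,2$. Constants in this example may depend on $\psi$. For small $\varepsilon>0$ let
\[
\mu_\varepsilon(dx)=\semi(dx)+\varepsilon^{1/2}\psi\left(\frac{x-2}\varepsilon\right)dx.
\]
The semicircle density is at least $\varepsilon^{1/2}/5$ on $[2-2\varepsilon,2-\varepsilon]$. So $\mu_\varepsilon$ is a probability measure on $[-2,2]$, with mean $0$ and variance $1$. By scaling, there are constants $c,c'>0$ such that
\begin{equation}\label{eq:lower}
\dtv(\mu_\varepsilon,\semi)\ge\dk(\mu_\varepsilon,\semi)=c\,\varepsilon^{3/2},\qquad W_1(\mu_\varepsilon,\semi)=c'\varepsilon^{5/2}.
\end{equation}

Put $w=(z-2)/\varepsilon$ and $g=G_\semi$. Then $G_{\mu_\varepsilon}=g+\eta$, where
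\[
\eta(z)=\varepsilon^{1/2}\int\frac{\psi(t)}{w-t}\,dt.
\]
Because $\psi$ is smooth and has three vanishing moments, $\eta$ is continuous on the closed upper half-plane and $|\eta|\le C\varepsilon^{1/2}(1+|w|)^{-4}$ there. Also $|z/g^2|\le(1+|z|)^3\le27(1+|w|)^3$. So $|z\eta/g^2|\le1/2$ on $\C_+$ when $\varepsilon$ is small.

By \eqref{eq:G}, $G_{\mu_\varepsilon^\circ}^2=g^2+z\eta$. Hence $G_{\mu_\varepsilon^\circ}=g\sqrt{1+z\eta/g^2}$, the sign being fixed by the behavior at $i\infty$. On $[-2,2]$ we have $|g|=1$ and $|x-2g|=\sqrt{4-x^2}\le2\sqrt{\varepsilon|w|}$. Expanding the square root there gives
\[
\bigl|G_{\mu_\varepsilon^\circ}(x)-G_{\mu_\varepsilon}(x)\bigr|\le\left|\frac{x-2g}{2g}\right||\eta|+C|\eta|^2\le C\varepsilon\,(1+|w|)^{-7/2}.
\]
By Theorem \ref{thm:main}, $\mu_\varepsilon^\circ$ is absolutely continuous and carried by $[-2,2]$. So the density $k$ of $\mu_\varepsilon^\circ-\mu_\varepsilon$ satisfies $|k(x)|\le C\varepsilon(1+|w|)^{-7/2}$ almost everywhere. It follows that
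\begin{gather*}
\dk(\mu_\varepsilon,\mu_\varepsilon^\circ)\le\dtv(\mu_\varepsilon,\mu_\varepsilon^\circ)\le\int|k(x)|\,dx\le C\varepsilon^2,\\
W_1(\mu_\varepsilon,\mu_\varepsilon^\circ)\le\int|x-2|\,|k(x)|\,dx\le C\varepsilon^3.
\end{gather*}
Comparing with \eqref{eq:lower} as $\varepsilon\downarrow0$ shows that the exponents $3/4$, $3/4$ and $5/6$ in Theorem \ref{thm:stab} cannot be increased.
\end{example}

\end{document}
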